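# MAGNETIC STRUCTURES IN A MODEL NICKELATE: EXACT GROUND STATES AND THERMAL SELECTION IN TWO AND THREE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**.

The classical octet model of a nickelate with exchange up to third neighbors is treated rigorously on the square and cubic lattices. All ground states are found in an explicit parameter region that contains the recently simulated points. Charge order is derived rather than assumed, and in a window of exchange integrals the whole ground-state phase diagram is obtained. For $J_2<2J_3$ the ground states form a continuous family, almost all of them non-collinear. We prove that in the infinite system, as $T\to0$, thermal fluctuations select from this family only the collinear single-$\vec k$ structure ↑0↓0, with $\vec k=(1/4,1/4,1/4)$ on the cubic lattice. Harmonic spin waves leave two inequivalent collinear structures degenerate, and boson transfer decides between them.

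## INTRODUCTION

Insulating $RNiO_3$ orders antiferromagnetically with the pseudocubic propagation vector $\vec k=(1/4,1/4,1/4)$. X-ray data are described by a non-collinear structure [1], whereas several calculations favor the collinear sequence ↑0↓0 [2,3]. In the charge-triplet model the insulator is a system of spin-triplet bosons. Its phase diagrams have been obtained for nearest-neighbor interactions in a two-sublattice approximation [4,5].

Ryumshin, Panov and Moskvin [6] added second- and third-neighbor exchange. Their classical Monte Carlo simulation of a 96×96 lattice showed charge order with $\vec k=(1/4,1/4)$ at one parameter point and a blurred pattern at another. It left open the cubic lattice, the phase boundaries and the question of collinearity.

More is known when the spins are fixed in advance on an fcc lattice. The condition $J_3>J_2/2$ for this propagation vector is then standard [1,7]. Spin-wave arguments show that fluctuations favor collinear states [8]. Quantum spin waves select the single-$\vec k$ state at fourth order in $J_2/J_3$ [9], and electron transfer also lifts the multi-$\vec k$ degeneracy at fourth order [10]. Rigorous thermal selection has been proved for a related planar model by reflection positivity [11].

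The goal of this study is to determine the structure of the model of [6] with all charge degrees of freedom retained. We use no sublattice ansatz, no truncated expansion in the couplings and no reflection positivity.

## MODEL AND METHODS

Consider a periodic lattice of $N=L^d$ sites, where $d=2$ or $3$ and $L\ge8$ is a multiple of 4. A site state is a unit vector $\psi_i=(v_i,w_i,z_i)\in\mathbb C\oplus\mathbb C^4\oplus\mathbb C^3$, defined up to a phase. Its parts describe the $Ni^{4+}$ singlet, the $Ni^{3+}$ quartet and the $Ni^{2+}$ triplet, the last in the Cartesian basis. Put

$$x_i=|v_i|^2,\quad h_i=|w_i|^2,\quad n_i=|z_i|^2,\quad m_i=x_i-n_i,$$
$$B_i=v_i^*z_i,\quad \mathbf s_i=-\mathrm i\,z_i^*\times z_i,\quad q_i=|z_i\cdot z_i|.$$

Then $x_i+h_i+n_i=1$ and $q_i^2+|\mathbf s_i|^2=n_i^2$. The classical energy is the mean of the Hamiltonian of [6] in the product state, with the $U$ term taken on-site and $\mathbf s_i$ the $S=1$ spin:

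$$E=\sum_{\langle ij\rangle}\left[Vm_im_j-2t\,\mathrm{Re}\,B_i^\dagger B_j+J_1\mathbf s_i\cdot\mathbf s_j\right]+\frac U2\sum_i(1-h_i)+J_2\sum_{\langle ij\rangle_2}\mathbf s_i\cdot\mathbf s_j+J_3\sum_{\langle ij\rangle_3}\mathbf s_i\cdot\mathbf s_j.\tag{1}$$

Second neighbors are separated by $\pm\hat a\pm\hat b$ and third neighbors by $\pm2\hat a$, where $\hat a\ne\hat b$ are lattice unit vectors. We take $V,J_3>0$ and $t,J_2\ge0$, with $U$ and $J_1$ real. Ground states minimize $E$ under the neutrality condition $\sum_im_i=0$.

Define

$$\Lambda=J_3+\frac2d\max(J_2-2J_3,0),\qquad \Delta=d(2V+\Lambda)-U,$$

and let $Q$ be the sum of the last two terms of (1) and $d\Lambda\sum_i|\mathbf s_i|^2$. As in the Luttinger–Tisza method [12], we diagonalize $Q$ by a Fourier transform. With $c_a=\cos2\pi k_a$, its eigenvalues are

$$Q(\vec k)=\begin{cases}J_2\left(\sum_ac_a\right)^2+(2J_3-J_2)\sum_ac_a^2,&J_2\le2J_3,\\ 2J_3\left(\sum_ac_a\right)^2+2(J_2-2J_3)\left(1+\sum_{a<b}c_ac_b\right),&J_2\ge2J_3.\end{cases}\tag{2}$$

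The last bracket is linear in each $c_a$ and nonnegative at $c_a=\pm1$. Hence $Q\ge0$. The zeros are listed in table 1.

**Table 1.** Zeros of $Q(\vec k)$, up to signs and permutations of the components.

| Exchange | $d=2$ | $d=3$ |
|---|---|---|
| $J_2<2J_3$ | (1/4, 1/4) | (1/4, 1/4, 1/4) |
| $J_2=2J_3$ | lines $c_1+c_2=0$ | surface $c_1+c_2+c_3=0$ |
| $J_2>2J_3$ | (1/2, 0) | (1/2, 1/4, 0) |

Two inequalities control the terms that compete with charge order.

**Lemma 1.** $2|z_i^\dagger z_j|^2\le n_in_j+q_iq_j+\mathbf s_i\cdot\mathbf s_j$.

*Proof.* Choose the phase of $z$ so that $\mathrm{Re}\,z\perp\mathrm{Im}\,z$. The real part of $zz^\dagger$ then has eigenvalues $(n\pm q)/2$ and 0. In $|z_i^\dagger z_j|^2=\mathrm{tr}(z_iz_i^\dagger z_jz_j^\dagger)$, the real parts contribute at most $(n_in_j+q_iq_j)/2$ by von Neumann's trace inequality. Since $\mathbf s=2\,\mathrm{Re}\,z\times\mathrm{Im}\,z$, the antisymmetric imaginary parts contribute exactly $\mathbf s_i\cdot\mathbf s_j/2$. ∎

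**Lemma 2.** For every real $J$,

$$Q+J\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j\ge-F(J)\sum_{\langle ij\rangle}|\mathbf s_i||\mathbf s_j|,\qquad F(J)=\begin{cases}|J|/3+J^2/(9J_3),&|J|\le3J_3,\\|J|-J_3,&|J|\ge3J_3.\end{cases}\tag{3}$$

*Proof.* Take any graph with adjacency matrix $A$. Let $M_i=\sum_jA_{ij}|\mathbf s_j|$ and $f_i=2M_i/(M_i+|\mathbf s_i|)$, with $0/0=0$. Then $f_i^2|\mathbf s_i|^2\le M_i|\mathbf s_i|$. On a bond with both spins nonzero, $f_i\ge2|\mathbf s_j|/(|\mathbf s_i|+|\mathbf s_j|)$, so $2\le f_i+f_j\le4$.

Put $y=J/J_3$ and $\lambda=\mathrm{sgn}(y)\min(1,|y|/3)$. Expanding $\sum_i|(A\mathbf s)_i+\lambda f_i\mathbf s_i|^2\ge0$ gives

$$\tfrac12\|A\mathbf s\|^2+y\sum\mathbf s_i\cdot\mathbf s_j\ge\sum\left\{[y-\lambda(f_i+f_j)]\,\mathbf s_i\cdot\mathbf s_j-\lambda^2|\mathbf s_i||\mathbf s_j|\right\}\ge-\left(|y|-2|\lambda|+\lambda^2\right)\sum|\mathbf s_i||\mathbf s_j|,$$

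where the sums run over bonds. The last bracket equals $F(J)/J_3$.

Now let $A$ refer to the whole lattice and $A_a$ to its bonds along $\hat a$. With $\theta=\min(J_2/2,J_3)$, equation (2) gives

$$2Q\ge\theta\|A\mathbf s\|^2+(J_3-\theta)\sum_a\|A_a\mathbf s\|^2.$$

Adding the inequalities for these graphs with weights $\theta$ and $J_3-\theta$ proves (3). ∎

Finally, write $X_{ij}=x_ix_j$ and $Y_{ij}=n_in_j$. The definitions imply

$$m_im_j=2(X_{ij}+Y_{ij})-(1-h_i)(1-h_j),\qquad m_i+m_j=2(X_{ij}-Y_{ij})+m_ih_j+m_jh_i,$$
$$-|\mathbf s_i|^2=q_i^2+n_ix_i+n_ih_i-(1-h_i-m_i)/2.$$

We parameterize the chemical potential as $\mu=d(\alpha-2V-\Lambda/2)$. Substitution into (1) gives, for every real $\alpha$, the identity

$$H_\mu\equiv E+\mu\sum_im_i+\frac{N\Delta}2=\frac\Delta2\sum_ih_i+K+\sum_{\langle ij\rangle}R_{ij},\tag{4}$$

where

$$K=Q+d\Lambda\sum_i(q_i^2+n_ix_i+n_ih_i)+\sum_{\langle ij\rangle}\left[\alpha X_{ij}+(4V-\alpha)Y_{ij}-2t\,\mathrm{Re}\,B_i^\dagger B_j+J_1\mathbf s_i\cdot\mathbf s_j\right],$$
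$$2R_{ij}=h_i\left[V(1-h_j)+(\alpha-2V)m_j\right]+(i\leftrightarrow j).$$

Since $|m_j|\le1-h_j$, we have $R_{ij}\ge0$ for $V\le\alpha\le3V$.

## RESULTS

### Ground states

**Theorem 1.** (a) Suppose that $\Delta>0$ and that some $\alpha\in[V,3V]$ and $\gamma>0$ satisfy

$$t<\Lambda/2+\sqrt{2\alpha\gamma},\qquad \alpha+\gamma+\max\{\gamma-\Lambda,\,F(J_1-\gamma)\}<4V.\tag{5}$$

Then $\min E=-N\Delta/2$. The ground states are exactly the checkerboards of $Ni^{4+}$ and fully polarized $Ni^{2+}$ whose spin Fourier transform is supported on the set in table 1.

(b) Suppose instead that $F(J_1-V-\Lambda/4)\le V-3\Lambda/4$. Then for all $U$ and all $t\ge0$,

$$\frac{\min E}N=\frac12\min\{U-d(2V+\Lambda),\;U-dt,\;0\}.\tag{6}$$

When one entry is strictly smallest, the ground states are, respectively, the checkerboards of (a), the uniform boson superfluids with $x=n=1/2$ and $\mathbf s=0$, and the pure $Ni^{3+}$ states.

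*Proof.* (a) Since $|B_i|^2=n_ix_i$,

$$d\sum_in_ix_i\ge\sum_{\langle ij\rangle}|B_i^\dagger B_j|,\qquad d\sum_iq_i^2\ge\sum_{\langle ij\rangle}q_iq_j.$$

The first condition in (5) and Lemma 1 give

$$(2t-\Lambda)|B_i^\dagger B_j|\le\alpha X_{ij}+2\gamma|z_i^\dagger z_j|^2\le\alpha X_{ij}+\gamma(Y_{ij}+q_iq_j+\mathbf s_i\cdot\mathbf s_j).$$

Lemma 2 with $J=J_1-\gamma$ now yields

$$K\ge\sum_{\langle ij\rangle}\left[(4V-\alpha-\gamma)Y_{ij}-(\gamma-\Lambda)q_iq_j-F(J_1-\gamma)|\mathbf s_i||\mathbf s_j|\right].$$

By the Cauchy–Schwarz inequality, $q_iq_j+|\mathbf s_i||\mathbf s_j|\le Y_{ij}$. Thus $K\ge0$, even if the inequalities in (5) are not strict.

As $K$ is affine in $(t,J_1)$,

$$K(t,J_1)=\epsilon K(0,0)+(1-\epsilon)K\!\left(\frac t{1-\epsilon},\frac{J_1}{1-\epsilon}\right).$$

When (5) is strict, the last term is nonnegative for small $\epsilon>0$. Let $\mu_0$ correspond to the $\alpha$ in (5). For all configurations, neutral or not, we obtain

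$$H_{\mu_0}\ge\delta_0\Big[Q+\sum_i(h_i+q_i^2)+\sum_{\langle ij\rangle}(X_{ij}+Y_{ij})\Big],\tag{7}$$

with $\delta_0>0$ independent of $L$.

The conditions $h=X=Y=0$ force a checkerboard, $q=0$ forces full polarization, and $Q=0$ fixes the Fourier support. Conversely, such a configuration is neutral and has $H_{\mu_0}=0$. One always exists: take a zero of $Q(\vec k)$ with components in $\frac14\mathbb Z$, and restrict a planar spiral with this wave vector to the even sites. The restriction adds only the shift by $(1/2,\dots,1/2)$, which preserves (2).

(b) Put $t_*=2V+\Lambda$, $\alpha=2V+\Lambda/2$ and $\gamma=\alpha/2$. The hypothesis implies $\Lambda\le4V/3$, so $\alpha\in[V,3V]$. For $t\le t_*$ the non-strict form of (5) holds. For $t<t_*$ a slight decrease of $\alpha$ makes it strict, so (a) applies if $\Delta>0$.

For $t>t_*$, we use the bound at $t_*$ and estimate the excess transfer energy by

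$$2\sum_{\langle ij\rangle}\mathrm{Re}\,B_i^\dagger B_j=2d\sum_in_ix_i-\sum_{\langle ij\rangle}|B_i-B_j|^2\le\frac d2\sum_i(1-h_i).$$

Hence every neutral configuration satisfies

$$E\ge\tfrac12\left[U-d\max(t,t_*)\right]\sum_i(1-h_i).$$

The three listed states attain the three entries of (6). If the square bracket is positive, a ground state must have $h\equiv1$.

If $t>t_*$ and $U<dt$, equality requires $x=n=1/2$ and uniform $B$, so the state is uniform. Its exchange energy per site is $d[J_1+(d-1)J_2+J_3]|\mathbf s|^2$. Since $F(J)\ge|J|-J_3$, the hypothesis gives $J_1\ge\Lambda-J_3\ge0$. Therefore $\mathbf s=0$. ∎

Part (b) applies, for example, whenever $J_2\le2J_3$, $V\ge11J_3/4$ and $0\le J_1\le2V+J_3/2$.

Part (a) covers the parameters of [6], namely $U=V=1$, $t=J_1=3$ and $J_3=3/2$, for **every** $J_2\ge0$ and in both dimensions. Indeed, $\Lambda\ge3/2$, $\Delta>0$ and $F(1)=11/27$. With $\alpha=4/3$ and $\gamma=2$, condition (5) follows from

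$$3<3/4+4/\sqrt3,\qquad 4/3+2+1/2<4.$$

The magnetic transition is therefore exactly at $J_2=3$. This is the value at which [6] observed blurring, and there the ground-state wave vectors fill whole lines.

### Thermal selection

Let $J_2<2J_3$, and denote by $\mathcal G$ the checkerboard ground states of Theorem 1, extended to $\mathbb Z^d$. They obey $\mathbf s_{i+2\hat a}=-\mathbf s_i$ and consist of $2^{d-1}$ Néel sublattices with arbitrary directions. Let $\mathcal G_1\subset\mathcal G$ be the ↑0↓0 structures

$$\mathbf s_i=\mathbf u\cos\left[2\pi\vec k\cdot(\vec r_i-\vec r_0)\right],\qquad|\mathbf u|=1,\quad k_a=\pm1/4,\quad\vec r_0\in\mathbb Z^d.\tag{8}$$

At temperature $T=1/\beta$, the a priori measure on site states is uniform, as in [6]. By an *equilibrium state* we mean a translation-invariant infinite-volume Gibbs state of $H_\mu$, for some $\mu$, with $\langle m_i\rangle=0$. This is the infinite-volume form of the fixed-concentration ensemble, and it allows phase separation.

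**Theorem 2.** Assume the hypotheses of Theorem 1(a), $t>0$ and $J_2<2J_3$. Fix a finite block and $r>0$. For any choice of equilibrium states, the probability that the configuration in the block is within distance $r$ of a structure (8) tends to 1 as $T\to0$.

In particular, the structure factor of a cubic block with side divisible by 4 concentrates on a single pair $\pm\vec k$, with $S(\pm\vec k)\to1/4$. We first compare the harmonic entropies of the ground states, and then show that this comparison governs the full Gibbs states.

For $\omega\in\mathcal G$, let $e_i\in\mathbb C^3$ be the triplet state at a $Ni^{2+}$ site. Let $G_{ij}$ be $e_i^\dagger e_j$ times the number of common nearest neighbors of the $Ni^{2+}$ sites $i$ and $j$. Denote by $g_\nu(\omega)$ the mean diagonal element of $G^\nu$. Members of $\mathcal G_1$ are related by symmetries and share the same values $g_\nu^*$.

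**Lemma 3.** For all $\nu$, $g_\nu(\omega)\le g_\nu^*$. Equality for $\nu=4$ holds only on $\mathcal G_1$.

*Proof.* Third neighbors have orthogonal states. So $G=2d+2G'$, where $G'_{ij}=e_i^\dagger e_j$ for second neighbors and is zero otherwise. It suffices to bound the moments of $G'$.

Place $Ni^{2+}$ on the even sites. Write $\mathbf s_i=\sigma_i\mathbf u_\rho$, where $\rho=\vec r_i\bmod2$ and $\sigma_i=\cos(\frac\pi2\sum_ar_{ia})=\pm1$. Choose $e_i=e_{\rho\sigma}$ to depend only on these labels. The $2\times2$ overlap matrices $O^{\rho\rho'}_{\sigma\sigma'}=e_{\rho\sigma}^\dagger e_{\rho'\sigma'}$ have norm at most 1.

Steps $\pm(\hat a-\hat b)$ preserve $\sigma$, and steps $\pm(\hat a+\hat b)$ reverse it. The block of the Bloch matrix $G'(\vec\kappa)$ between $\rho$ and $\rho'=\rho+\hat a+\hat b$ is therefore

$$2\cos\kappa_a\cos\kappa_b\,O^{\rho\rho'}+2\sin\kappa_a\sin\kappa_b\,\hat\sigma_zO^{\rho\rho'}\hat\sigma_z,\qquad\hat\sigma_z=\mathrm{diag}(1,-1).\tag{9}$$

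Expand $\mathrm{tr}\,G'(\vec\kappa)^\nu$ and average over $\vec\kappa\in[0,2\pi]^d$. Each monomial in sines and cosines has a nonnegative average, since the average vanishes unless all exponents are even. The monomial multiplies the trace of a product of $2\times2$ contractions, whose real part is at most 2. When all $\mathbf u_\rho$ coincide, every such trace equals 2. This proves the inequality term by term.

If $g_4=g_4^*$, the second and fourth moments of $G'$ are both maximal. The second contains $\mathrm{tr}(O^{\rho\rho'}O^{\rho'\rho})=1+(\mathbf u_\rho\cdot\mathbf u_{\rho'})^2$. Hence $\mathbf u_\rho=\chi_\rho\mathbf u$ with $\chi_\rho=\pm1$, which settles $d=2$.

For $d=3$ we now have $\hat\sigma_zO^{\rho\rho'}\hat\sigma_z=\chi_\rho\chi_{\rho'}O^{\rho\rho'}$. On the cycle $000\to110\to101\to011\to000$, take the sine term at the first and third steps and the cosine term at the others. The monomial has positive average, and the trace is $2\prod_\rho\chi_\rho$. So $\prod_\rho\chi_\rho=1$. The solutions are constant $\chi$ and $\chi_\rho=\pm(-1)^{\rho_a}$, which give precisely (8). ∎

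Near $\omega$, use as coordinates the components $\xi_i\in\mathbb C^7$ of $\psi_i$ orthogonal to $\omega_i$, with the component along $\omega_i$ taken positive. The uniform measure $d\xi_i$ is then a constant multiple of Lebesgue measure on the unit ball.

By (4), $H_\mu$ and its gradient vanish at $\omega$ for every $\mu$. Let $H^{(2)}_\mu$ be its quadratic part. For a cube $\Omega$ of even side, put $Z_\Omega(\omega)=\int e^{-H_\mu^{(2)}}\prod_{i\in\Omega}d\xi_i$, where $\xi=0$ outside $\Omega$ and each integral is over $\mathbb C^7$. Define

$$\varphi(\omega)=\frac{\tau_0^4}8\left[g_4^*-g_4(\omega)\right],\qquad\tau_0=\frac{t^2}{d^2(4V+\Lambda)^2}.$$

**Lemma 4.** Suppose that $H_\mu$ satisfies (7) with some positive constant, and let $\omega_*\in\mathcal G_1$. Then, uniformly in $\omega\in\mathcal G$,

$$\ln Z_\Omega(\omega)\le\ln Z_\Omega(\omega_*)-|\Omega|\varphi(\omega)+o(|\Omega|).\tag{10}$$

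*Proof.* Let $\mathbf s^0$ denote the spins of $\omega$. At a $Ni^{2+}$ site write $z=\sqrt{1-|\xi|^2}\,e+\zeta\mathbf s^0+\eta e^*$. To leading order, $q^2=4|\eta|^2$, and the spin deviation is $-2\,\mathrm{Re}(\zeta^*e)\perp\mathbf s^0$. The $J_1$ term is cubic: the spin of a $Ni^{4+}$ site is quadratic in $\xi$, and its neighboring spins sum to zero in $\omega$.

Thus $H_\mu^{(2)}$ splits into three blocks, all positive definite by (7). The first consists of on-site terms in $w$ and $\eta$, and its determinant does not depend on $\omega$.

The second is the spin-wave block. It is the compression of $Q_\Omega\otimes1_3$ to the transverse space $\bigoplus_i(\mathbf s_i^0)^\perp$, where $Q_\Omega$ is the scalar matrix of $Q$ on the $Ni^{2+}$ sites of $\Omega$. Let $\Pi$ project onto this space. Jensen's inequality, applied to each eigenvector of the compression, bounds its log-determinant below by

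$$\mathrm{tr}\left[\Pi(\ln Q_\Omega\otimes1_3)\right]=2\ln\det Q_\Omega.$$

Every collinear state attains this bound. The bound is the same for the two checkerboards, which are mirror images in $\Omega$.

The third is the charge block

$$p\sum_{Ni^{2+}}|v_i|^2+p'\sum_{Ni^{4+}}|z_j|^2-2t\sum_{\langle ij\rangle}\mathrm{Re}(v_ie_i^\dagger z_j),$$

with $p=d(2\alpha+\Lambda)$ and $p'=d(8V-2\alpha+\Lambda)$. Its Gaussian integral is a constant times $\det(1-\tau G_\Omega)^{-1}$. Here $\tau=t^2/(pp')\ge\tau_0$, and $G_\Omega$ is defined like $G$ using only sites of $\Omega$.

By (7) this block has a uniform gap, so $\tau\|G_\Omega\|$ is bounded away from 1 uniformly in $\Omega$ and $\omega$. Dominated convergence gives

$$-\ln\det(1-\tau G_\Omega)=\frac{|\Omega|}2\sum_{\nu\ge1}\frac{\tau^\nu}\nu g_\nu(\omega)+o(|\Omega|).$$

Apply Lemma 3 to every term and keep the deficit at $\nu=4$. ∎

The spin-wave block depends only on the spin axes. It therefore cannot distinguish (8) from the collinear four-$\vec k$ structure with $\prod_\rho\chi_\rho=-1$. At this order the distinction comes entirely from boson transfer.

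*Proof of Theorem 2.* By (2) and (7), $H_{\mu_0}\ge\delta D$ for some $\delta>0$, where

$$D=\sum_i(h_i+q_i^2)+\sum_{\langle ij\rangle}(X_{ij}+Y_{ij})+\sum_{\langle ij\rangle_3}|\mathbf s_i+\mathbf s_j|^2.$$

Write $D_W$ for the terms of $D$ supported in a set $W$. A member of $\mathcal G$ is determined by its values on $\{0,1\}^d$. We may therefore extend $\varphi$ to a continuous nonnegative function of arbitrary states on these sites. Let $\varphi_i$ be its translates.

*Step 1. Reduction to pressures.* Let $P(\beta,\mu)=\lim N^{-1}\ln\int e^{-\beta H_\mu}$, with the normalized uniform measure. Let $P_\varphi$ be the same limit with $\sum_i\varphi_i$ added to the exponent.

We use the Gibbs variational principle [13, Ch. 15]. For a bounded finite-range interaction, the pressure is the maximum, over translation-invariant states, of the entropy density plus the mean exponent per site. The maximizers are exactly the translation-invariant Gibbs states.

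Take an equilibrium state with chemical potential $\mu_\beta$. By neutrality, its mean of $H_\mu$ per site does not depend on $\mu$. Hence $\mu_\beta$ minimizes the convex function $P(\beta,\cdot)$, and for every $\mu$,

$$\langle\varphi\rangle\le P_\varphi(\beta,\mu)-P(\beta,\mu_\beta).\tag{11}$$

Let $I$ be the set of $\mu$ for which $H_\mu\ge0$ on all the periodic lattices considered. It is a closed interval containing $\mu_0$, and it is bounded, as the uniform $Ni^{2+}$ and $Ni^{4+}$ states show.

If $\mu\notin I$, some periodic configuration has negative energy density, so $P(\beta,\mu)\to+\infty$. Since $P(\beta,\mu_0)\le0$, convexity gives $\mathrm{dist}(\mu_\beta,I)\to0$. It thus suffices to treat a sequence $\beta\to\infty$ with $\mu_\beta\to\mu_\infty\in I$.

Fix $0<\epsilon<1/2$ and set $\mu=(1-\epsilon)\mu_\infty+\epsilon\mu_0$. Then

$$H_\mu\ge\epsilon\delta D,\qquad H_\mu\ge(1-\epsilon)H_{\mu_\infty},\tag{12}$$

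and Lemma 4 applies to this $\mu$.

Take a multiple $\ell$ of 4, and let $L$ be a multiple of $\ell$. The *wall* $W$ consists of the sites with some coordinate equal to 0 or 1 modulo $\ell$, so $|W|\le2dN/\ell$. The other sites form cubic cells $\Omega$ of side $\ell-2$, which do not interact with each other. Choose $\ell$ so large that the error in (10) is below $\epsilon|\Omega|$. Below, the positive constants $c$ and $C$ may depend on $\epsilon$ but not on $\ell$, $L$ or $\beta$.

*Step 2. Lower bound.* Around $\omega_*$, restrict the integral to $|\xi_i|\le\beta^{-1/2}$ on $W$ and $|\xi_i|\le M\beta^{-1/2}$ in the cells. For fixed $M$, replacing $\beta H_{\mu_\beta}$ by $\beta H^{(2)}_{\mu_\infty}$ costs $o(1)$ per site, uniformly in $L$. By (12) and the Cauchy–Schwarz inequality,

$$\beta H^{(2)}_{\mu_\infty}(\xi)\le\frac{1+\epsilon}{1-\epsilon}\,\beta\sum_\Omega H^{(2)}_\mu(\xi_\Omega)+C|W|.$$

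Integrate, and take $L\to\infty$, then $\beta\to\infty$, then $M\to\infty$. This gives

$$\liminf_{\beta\to\infty}\left[P(\beta,\mu_\beta)+7\ln\beta\right]\ge\ell^{-d}\ln Z_\Omega(\omega_*)-21\epsilon-C/\ell.\tag{13}$$

*Step 3. The wall integral.* Let $\mathcal M$ consist of the $Ni^{4+}$ state and the fully polarized $Ni^{2+}$ states. For any nearest neighbor $j$ of $i$,

$$c\,\mathrm{dist}(\psi_i,\mathcal M)^2\le h_i+q_i^2+\min(x_i,n_i)\le h_i+q_i^2+h_j+X_{ij}+Y_{ij}.$$

Near $\mathcal M$ the first inequality follows from the coordinates above, with $\mathbf s^0$ chosen along $\mathbf s_i$ so that $\zeta=0$. Away from $\mathcal M$ it follows by compactness.

On $\mathcal M$ the map $\psi\mapsto\mathbf s$ is bi-Lipschitz, and complex conjugation reverses $\mathbf s$. Consequently $D_W\ge c\sum\mathrm{dist}(\psi_j,\psi_i^*)^2$, summed over third-neighbor pairs in $W$. These pairs form a graph with $2^d$ connected components. Keeping a spanning forest and integrating leaf by leaf yields

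$$\int e^{-\beta\epsilon\delta D_W/2}\prod_{i\in W}d\psi_i\le(C\beta^{-7})^{|W|-2^d}.\tag{14}$$

*Step 4. Upper bound.* Let $\bar\Omega$ be the cube of side $\ell+2$ formed by a cell and its surrounding wall. Call the cell *good* if $D_{\bar\Omega}\le D_0$, and *bad* otherwise.

The zeros of $D_{\bar\Omega}$ are the restrictions of members of $\mathcal G$, and these are determined by their wall values. Choose, measurably, the $\omega\in\mathcal G$ nearest to the wall values in $\bar\Omega$. By compactness, for every $r_1>0$ there is a $D_0>0$ such that a good cell has $|\xi_i|\le r_1$ throughout $\bar\Omega$, in coordinates centered at $\omega$.

At fixed $\ell$, take $r_1$ so small that two conditions hold in this neighborhood. First, $\varphi_i\le\varphi(\omega)+\epsilon$ for $i\in\Omega$. Second, the Hessian of $H_\mu$ in the cell variables is at least $1-\epsilon$ times its value at $\omega$.

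For fixed wall values, let $\xi'$ minimize $H_\mu$ on the convex set $\{|\xi_i|\le r_1,\ i\in\Omega\}$. Then on this set

$$H_\mu(\xi)\ge H_\mu(\xi')+(1-\epsilon)H^{(2)}_\mu(\xi-\xi').$$

Fix the set of bad cells, and let $\psi'$ be the configuration with every good cell replaced by its minimizer. The wall and the bad cells are unchanged, and each site lies in at most $2^d$ cubes $\bar\Omega$. So (12) gives

$$H_\mu(\psi')\ge\epsilon\delta\left(D_W/2+2^{-d-1}D_0N_{\rm bad}\right).$$

We now integrate $\exp(-\beta H_\mu+\sum_i\varphi_i)$ over the cells. By (10), a good cell contributes at most

$$[(1-\epsilon)\beta]^{-7|\Omega|}Z_\Omega(\omega)\,e^{|\Omega|(\varphi(\omega)+\epsilon)}\le\beta^{-7|\Omega|}Z_\Omega(\omega_*)\,e^{16\epsilon|\Omega|}.$$

A bad cell contributes a factor exponentially small in $\beta$, so it obeys the same bound for large $\beta$. The wall contributes (14) times $e^{C|W|}$. There are $2^{N/\ell^d}$ choices of the bad set. Therefore

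$$\limsup_{\beta\to\infty}\left[P_\varphi(\beta,\mu)+7\ln\beta\right]\le\ell^{-d}\ln Z_\Omega(\omega_*)+16\epsilon+C/\ell.\tag{15}$$

*Step 5. Conclusion.* Equations (11), (13) and (15) give $\limsup\langle\varphi\rangle\le37\epsilon+C/\ell$. Letting $\ell\to\infty$ and then $\epsilon\to0$ shows that $\langle\varphi\rangle\to0$.

The entropy density is nonpositive, so (13) and neutrality bound the mean of $H_{\mu_0}$ per site by $O(\beta^{-1}\ln\beta)$. The inequality $H_{\mu_0}\ge\delta D$ passes to means per site, because closing a large cube periodically changes only boundary terms. Hence the mean of every term of $D$ tends to zero.

Every weak limit point of the equilibrium states is therefore supported on members of $\mathcal G$ with $\varphi=0$. By Lemma 3 these form $\mathcal G_1$. Compactness of the configuration space completes the proof. ∎

## CONCLUSIONS

The ground states of the classical model nickelate were determined exactly in two and three dimensions under condition (5), which includes the parameters of [6] for all $J_2\ge0$. The magnetic boundary is $J_2=2J_3$. In the window of Theorem 1(b), the charge-ordered antiferromagnet ends exactly at $t=2V+\Lambda$ and $U=d(2V+\Lambda)$.

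For $J_2<2J_3$ and any nonzero boson transfer allowed by (5), the low-temperature equilibrium states select the collinear single-$\vec k$ structure ↑0↓0. On the cubic lattice its propagation vector is the observed $(1/4,1/4,1/4)$. In this parameter region, a non-collinear low-temperature structure such as that of [1] therefore requires physics beyond the classical energy (1).

Theorem 2 concerns blocks of any fixed size in the infinite system as $T\to0$. It does not establish magnetic long-range order at a fixed $T>0$, and quantum fluctuations are not treated.
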